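# The time-inhomogeneous Phillips theorem: exact initial data and maximal regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Orsingher, Ricciuti and Toaldo proved that subordinating a self-adjoint semigroup $e^{-rA}$ by a non-homogeneous subordinator solves $u'+f_t(A)u=0$ for initial data in $D(A)$. For every bounded $C_0$-semigroup on a Banach space, we determine exactly which initial data give a solution for all such subordinators, with only measurable dependence on time. Every other initial datum has a nowhere differentiable orbit for some subordinator with continuous characteristics. We then characterize maximal $L^p$-regularity by an explicit scalar condition, with no assumption of ellipticity, constant domains or continuity in time. For the variable-order equation $u'+A^{\alpha(t)}u=g$, the sharp modulus of continuity is a one-sided log-Hölder modulus.

## 1. Setting and previous results

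Let $S_r=e^{-rA}$ be a bounded $C_0$-semigroup on a complex Banach space $X$. Our $A$ is the negative of the generator in [ORT]. A *Bernstein function* will mean

$$f(\lambda)=b\lambda+\int_0^\infty(1-e^{-\lambda r})\,\nu(dr),\qquad b\ge0,\quad \nu\ge 0,\quad \int(1\wedge r)\,\nu(dr)<\infty .$$

By Phillips' theorem [SSV, Theorem 13.6], the operator

$$f(A)y=bAy+\int_0^\infty(y-S_ry)\,\nu(dr),\qquad y\in D(A),$$

is closable, and the negative of its closure generates the subordinate semigroup. We write $f(A)$ for the closure.

We work on $[0,1]$; other finite intervals follow by rescaling. A *clock* is a family $(f_t)_{0\le t\le1}$ of Bernstein functions such that each $t\mapsto f_t(\lambda)$ is measurable and $\int_0^1f_t(1)\,dt<\infty$. The clock is *continuous* if each $t\mapsto f_t(\lambda)$ is continuous. The function $F_{s,t}=\int_s^tf_\tau\,d\tau$ is again Bernstein. Let $\mu_{s,t}$ be the probability measure with Laplace transform $e^{-F_{s,t}}$, and put

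$$U(t,s)x=\int_{[0,\infty)}S_rx\,\mu_{s,t}(dr).$$

Then $U(t,\tau)U(\tau,s)=U(t,s)$. A *strong solution* of

$$u'(t)+f_t(A)u(t)=g(t),\qquad u(s)=x, \tag{P}$$

is a function $u\in W^{1,1}(s,1;X)$ with $u(s)=x$ such that, for almost every $t$, $u(t)\in D(f_t(A))$ and the equation holds.

**The Phillips formula.** The main theorem of [ORT] (Theorem 4.1) says that $U(\cdot,s)x$ solves (P) with $g=0$ when $X$ is a Hilbert space, $A$ is self-adjoint, the Lévy measures are continuous in time, and $x\in D(A)$. Versions without self-adjointness are due to Mijatović and Pistorius [MP] and to Li, Li and Mendoza-Arriaga [LLM, Theorem 3.1]. D'Onofrio, Mutti and Semeraro [DMS] give a multiparameter extension. These results treat data in $D(A)$ and continuous or piecewise continuous characteristics.

For time-independent $f$, Gomilko and Tomilov [GT] proved that subordination preserves holomorphy. Thus, if $S$ is holomorphic, every subordinate orbit is analytic for positive times.

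**Maximal regularity.** Sufficient conditions allowing measurable time dependence are known for constant domains [GV], and for nonlocal operators controlled by a fixed order or a fixed reference measure [CK, DR, CKP]. General results for varying domains require Hölder or fractional Sobolev regularity in time [PS, F]. These works cover operators that are not of the form $f_t(A)$. They do not give a necessary and sufficient condition for (P), where both the order and the domain may vary measurably.

## 2. Results

Define

$$\mathcal D=\Big\{x\in X:\ S_rx\in D(A)\text{ for all }r>0,\quad [x]:=\int_0^1\|AS_rx\|\,dr<\infty\Big\}.$$

Call a time $t$ *regular* if $\frac d{dt}F_{0,t}(\lambda)=f_t(\lambda)$ for every $\lambda>0$. Almost every time is regular: apply Lebesgue's theorem for rational $\lambda$ and use monotonicity in $\lambda$.

**Theorem 1.** *Let $S$ be any bounded $C_0$-semigroup and $(f_t)$ any clock.*

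1. *For $x\in\mathcal D$, the function $U(\cdot,s)x$ is the unique strong solution of (P) with $g=0$, and*
$$\int_s^1\|f_t(A)U(t,s)x\|\,dt\le C\big(1+F_{s,1}(1)\big)\big(\|x\|+[x]\big).$$
*Here $C$ depends only on $\sup_r\|S_r\|$.*
2. *For $x\in D(A)$, the equation holds at every regular time. If the clock is continuous, the solution is $C^1$.*
3. *Suppose $S$ is bounded holomorphic and $\int_1^\infty e^{-F_{s,t}(\lambda)}\,d\lambda/\lambda<\infty$ for all $t>s$. Then, for every $x\in X$, $U(\cdot,s)x$ is a strong solution on each $[t_0,1]$ with $t_0>s$.*

Regularity of $t$ is necessary in part 2 already for $X=\mathbb C$. Part 2 therefore contains [ORT, Theorem 4.1]. The next theorem shows that no vector can be added to $\mathcal D$ in part 1, for any semigroup.

Let $\mathcal C$ be the complete metric space of continuous maps $t\mapsto n_t$ from $[0,1]$ into the positive cone of $L^1((0,\infty),(1-e^{-r})dr)$, with the supremum metric. We identify $n\in\mathcal C$ with the continuous clock having zero drift and Lévy measures $n_t(r)\,dr$. These clocks satisfy the hypotheses of [ORT].

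**Theorem 2.** *If $x\notin\mathcal D$, there is a continuous clock for which $t\mapsto U(t,0)x$ has no right derivative at any $t\in[0,1)$. If $X$ is reflexive, this holds for all clocks in a dense $G_\delta$ subset of $\mathcal C$.*

For self-adjoint $A\ge0$, put $P_j=1_{[2^j,2^{j+1})}(A)$. Then

$$\mathcal D=\Big\{x:\sum_{j\ge0}\|P_jx\|<\infty\Big\}.$$

Indeed, $[P_jx]\le2\|P_jx\|$, while $\|AS_rx\|\ge e^{-2}2^j\|P_jx\|$ for $2^{-j-1}\le r\le2^{-j}$. So $\mathcal D$ contains every $D(A^\varepsilon)$, $\varepsilon>0$, but $\mathcal D\ne X$ when $A$ is unbounded. In particular, the smoothing given by the Gomilko–Tomilov theorem fails for generic continuous clocks, even for the heat semigroup on $L^2$.

For $1<p<\infty$, say that $\mathrm{MR}_p$ holds on $X$ if, for every $g\in L^p(0,1;X)$, problem (P) with $s=0$ and $x=0$ has a strong solution in $W^{1,p}(0,1;X)$. Define

$$B_p=\sup_{\lambda>0,\ 0<\rho<1}\Big(\int_\rho^1f_t(\lambda)^pe^{-pF_{\rho,t}(\lambda)}dt\Big)^{1/p}\Big(\int_0^\rho e^{-p'F_{s,\rho}(\lambda)}ds\Big)^{1/p'},$$

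where $p'=p/(p-1)$. Write $\Sigma_\omega=\{z\neq0:|\arg z|<\omega\}$. We use two conditions on $A$.

- **(S)** The approximate point spectrum contains a sequence $0<\lambda_k\uparrow\infty$ with $\sup_k\lambda_{k+1}/\lambda_k<\infty$.
- **(H)** $A$ is sectorial and has a bounded $H^\infty(\Sigma_\omega)$-calculus for some $\omega<\pi/2$.

Every self-adjoint $A\ge0$ satisfies (H). The operator $-\Delta$ on $L^q(\mathbb R^d)$, $1<q<\infty$, satisfies both conditions.

**Theorem 3.** *Let $(f_t)$ be any clock and $1<p,q<\infty$.*

- *(a) Under (S), $\mathrm{MR}_p$ implies $B_p<\infty$.*
- *(b) Let $S$ be bounded holomorphic on any Banach space, and let $0<\kappa<1$. If $B_p<\infty$, then $\mathrm{MR}_p$ holds on the real interpolation space $(X,D(A))_{\kappa,p}$. Under (S), the converse holds.*
- *(c) If $X$ is a Hilbert space, (H) holds and $B_2<\infty$, then $\mathrm{MR}_2$ holds on $X$.*
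- *(d) If $X=L^q(\Omega)$ with $\Omega$ $\sigma$-finite, (H) holds, and $B_{p_0}<\infty$ for some $p_0>\max(p,q,2)$, then $\mathrm{MR}_p$ holds on $X$.*

**Corollary.** *The equation $\partial_tu+f_t(-\Delta)u=g$ on $\mathbb R^d$ has maximal regularity*

- *in $L^2(L^2)$ if and only if $B_2<\infty$;*
- *in $L^p(B^{2\kappa}_{q,p})$, $0<\kappa<1$, if and only if $B_p<\infty$;*
- *in $L^p(L^q)$ for all $1<p,q<\infty$ if and only if $B_p<\infty$ for all $1<p<\infty$.*

We do not determine the exact condition for a single space $L^p(L^q)$ with $(p,q)\ne(2,2)$.

The principal example in [ORT] is the multistable clock $f_t(\lambda)=\lambda^{\alpha(t)}$.

**Theorem 4.** *Let $f_t(\lambda)=\lambda^{\alpha(t)}$, where $\alpha:[0,1]\to[\alpha_0,1]$ is measurable and $\alpha_0>0$. If, for some $c\geq 0$,*

$$\alpha(t)-\alpha(s)\le\frac{c}{\log(e/(t-s))}\qquad(s<t), \tag{L}$$

*then $B_p<\infty$ for all $p$. Conversely, if $\alpha$ is nondecreasing and $B_p<\infty$ for one $p$, then (L) holds on every compact subinterval of $(0,1)$.*

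Thus the order may decrease arbitrarily, including by jumps. Its increase is allowed at the log-Hölder rate, and this modulus cannot be enlarged.

## 3. Proof of Theorem 1

Passing to the equivalent norm $\sup_r\|S_rx\|$, we assume that $S$ is contractive. Then so is $U$. Put $\|y\|_A=\|y\|+\|Ay\|$. For $y\in D(A)$,

$$\|y-S_ry\|\le\min(r\|Ay\|,2\|y\|)\le4(1-e^{-r})\|y\|_A .$$

Integrating this gives

$$\|f(A)y\|\le4f(1)\|y\|_A,\qquad\|y-U(t,s)y\|\le4F_{s,t}(1)\|y\|_A. \tag{1}$$

By density, $U$ is jointly strongly continuous. It preserves $D(A)$ and commutes there with each $f_t(A)$.

The next lemma uses weak convergence of weighted Lévy measures, as in [LLM, DMS].

**Lemma 5.** *If Bernstein functions $g_j$ converge pointwise to a Bernstein function $g$, then $g_j(A)y\to g(A)y$ for every $y\in D(A)$.*

*Proof.* If $g$ has characteristics $(b,\nu)$, put $\pi_g=b\delta_0+(1-e^{-r})\nu(dr)$. This finite measure has Laplace transform $g(\lambda+1)-g(\lambda)$ for $\lambda\ge0$. Hence $\pi_{g_j}\to\pi_g$ weakly, and the sequence is tight. Moreover,

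$$g(A)y=\int\Phi\,d\pi_g,\qquad\Phi(r)=\frac{y-S_ry}{1-e^{-r}},\quad\Phi(0)=Ay .$$

The function $\Phi$ is bounded and continuous. On compact intervals it is a uniform limit of piecewise linear functions, which have finite-dimensional range. Together with tightness, this gives norm convergence of the integrals. ∎

**Data in $D(A)$.** Let $t$ be regular. The Bernstein function $g_h=(1-e^{-F_{t,t+h}})/h$ has zero drift and Lévy measure $\mu_{t,t+h}/h$ on $(0,\infty)$. It tends to $f_t$ as $h\downarrow0$. By Lemma 5,

$$h^{-1}\big(y-U(t+h,t)y\big)=g_h(A)y\to f_t(A)y .$$

The same argument applies to $U(t,t-h)$. The propagator identity now gives

$$\partial_tU(t,s)y=-U(t,s)f_t(A)y,\qquad\partial_sU(t,s)y=U(t,s)f_s(A)y \tag{2}$$

at regular $t$ and regular $s$, respectively.

By (1), $U(\cdot,s)y$ is absolutely continuous. Being differentiable almost everywhere, it belongs to $W^{1,1}$. For a continuous clock, every time is regular and Lemma 5 shows that the derivative is continuous. This proves part 2.

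**Uniqueness.** Let $u$ be a strong solution of (P), with $g\in L^1$, and put $R=(1+A)^{-1}$. By (1), $\tau\mapsto U(t,\tau)R$ is absolutely continuous in operator norm. So $w(\tau)=U(t,\tau)Ru(\tau)$ is absolutely continuous. Since $Rf_\tau(A)\subset f_\tau(A)R$, (2) gives $w'(\tau)=U(t,\tau)Rg(\tau)$ almost everywhere. Integrating and cancelling the injective operator $R$, we get

$$u(t)=U(t,s)x+\int_s^tU(t,\tau)g(\tau)\,d\tau. \tag{3}$$

**Data in $\mathcal D$.** First let $y\in D(A)$ and $0\le a\le b$. Splitting the orbit at time $1$ gives

$$\|S_by-S_ay\|\le\int_{a\wedge1}^{b\wedge1}\|AS_ry\|\,dr+4(1-e^{-(b-a)})\|S_1y\|_A. \tag{4}$$

Also $\|S_1y\|_A\le\|y\|+[y]$, because $\|AS_ry\|$ is nonincreasing in $r$.

Take a partition $s=t_0<\dots<t_N=1$. Let $Z_0=0$, and let the increments $Z_i-Z_{i-1}$ be independent with laws $\mu_{t_{i-1},t_i}$. Then $U(t_i,s)y=\mathbb E\,S_{Z_i}y$. Apply (4) with $(a,b)=(Z_{i-1},Z_i)$, sum over $i$, and take expectations. The integrals are over nonoverlapping intervals, so

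$$\sum_i\|U(t_i,s)y-U(t_{i-1},s)y\|\le[y]+4F_{s,1}(1)(\|y\|+[y]).$$

Taking the supremum over partitions yields

$$\int_s^1\|f_t(A)U(t,s)y\|\,dt\le[y]+4F_{s,1}(1)(\|y\|+[y]). \tag{5}$$

Now let $x\in\mathcal D$ and $y_j=S_{1/j}x\in D(A)$. Dominated convergence gives $\|y_j-x\|+[y_j-x]\to0$. By (5), the functions $U(\cdot,s)y_j$ are Cauchy in $W^{1,1}$, and they converge uniformly to $U(\cdot,s)x$. Along a subsequence, their derivatives converge almost everywhere. Since each $f_t(A)$ is closed, the limit is a strong solution and satisfies (5). This proves part 1.

**Arbitrary data.** If $S$ is bounded holomorphic, then $\|AS_r\|\le C/r$. By Frullani's formula,

$$[U(t,s)x]\le C\|x\|\int\log(1+1/r)\,\mu_{s,t}(dr)=C\|x\|\int_0^\infty e^{-F_{s,t}(\lambda)}\frac{1-e^{-\lambda}}\lambda\,d\lambda .$$

Under the hypothesis of part 3, $U(t_0,s)x\in\mathcal D$ for every $t_0>s$. Apply part 1 from time $t_0$. ∎

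## 4. Proof of Theorem 2

Again let $S$ be contractive, and fix $x\notin\mathcal D$.

Suppose first that $r\mapsto S_rx$ has finite length on $[0,1]$. If $S_rx\in D(A)$ for all $r>0$, this length would equal $[x]=\infty$. Hence $S_{r_0}x\notin D(A)$ for some $r_0>0$, and then $S_rx\notin D(A)$ for all $r\le r_0$. The clock $f_t(\lambda)=r_0\lambda$ has the required property. This case cannot occur in a reflexive space, where functions of bounded variation are differentiable almost everywhere.

It remains to prove the generic statement when the orbit has infinite length. We adapt the Banach–Mazurkiewicz category argument for nowhere differentiable functions.

**Step 1: a small drift can traverse the orbit quickly.** Put

$$m(r)=\sup_{h>0}\frac{\|S_{r+h}x-S_rx\|}{h}\in[0,\infty].$$

The numerator is continuous and subadditive in $h$ and vanishes at $0$. Therefore the supremum is also the limit as $h\downarrow0$. The function $m$ is nonincreasing. If $m(a)<\infty$, Riemann sums show that the length of the orbit on $[a,1]$ is at most $\int_a^1m$. It follows that $\int_0^\eta m=\infty$ for every $\eta>0$.

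We claim that, for any $L,\varepsilon>0$, there is $\gamma\in C^1[0,1]$ with

$$\gamma(0)=0,\qquad0<\gamma'\le\varepsilon,\qquad\gamma'(t)\,m(\gamma(t))\ge L. \tag{6}$$

Choose $\eta>0$ with $m\ge L/\varepsilon$ on $[0,2\eta]$. For large $N$, the continuous function

$$\psi(r)=N\int_r^{r+1/N}\min(m(v),N)\,dv$$

satisfies $L/\varepsilon\le\psi\le m$ on $[0,\eta]$, and $\int_0^\eta\psi>L$. Define $\gamma$ by $\int_0^{\gamma(t)}\psi=Lt$. Then $\gamma'=L/\psi(\gamma)$, which gives (6).

**Step 2: the exceptional sets are closed.** For $n\in\mathcal C$, let $U_n$ be its propagator and put $u_n(t)=U_n(t,0)x$. We have $U_{n+n'}=U_nU_{n'}$. Factoring out $U_{n\wedge n'}$ and using (1), we obtain

$$\|U_n(t,0)y-U_{n'}(t,0)y\|\le4\|n-n'\|\,\|y\|_A\qquad(y\in D(A)).$$

By density, $n\mapsto u_n$ is continuous from $\mathcal C$ to $C([0,1];X)$.

For $k\ge1$, let $\mathcal L_k$ be the set of $u\in C([0,1];X)$ for which some $t\in[0,1-1/k]$ satisfies

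$$\|u(t+h)-u(t)\|\le kh\qquad(0<h\le1/k).$$

By compactness, $\mathcal L_k$ is closed. A continuous function with a right derivative at some $t<1$ belongs to some $\mathcal L_k$. By Baire's theorem, it suffices to show that each closed set $E_k=\{n:u_n\in\mathcal L_k\}$ has empty interior.

**Step 3: they have empty interior.** The clocks with

$$\beta:=2\sup_t\int_0^\infty n_t(r)\,dr<\infty$$

are dense in $\mathcal C$, since $n1_{\{r>\delta\}}\to n$ as $\delta\downarrow0$ by Dini's theorem. Fix such an $n$ and $\varepsilon>0$.

The measures $\mu_{s,t}$ of this clock are compound Poisson. Thus $V(t):=U_n(t,0)=\exp(-F_{0,t}(A))$, where $\|F_{0,t}(A)\|\le\beta$, and

$$\|V(t)^{-1}\|\le e^\beta,\qquad\|V(t+h)-V(t)\|\le\beta h .$$

Take $\gamma$ as in (6) with $L=e^\beta(k+1+\beta\|x\|)$, and put $v(t)=V(t)S_{\gamma(t)}x$. For every $t<1$,

$$\liminf_{h\downarrow0}\frac{\|v(t+h)-v(t)\|}h\ge e^{-\beta}\gamma'(t)m(\gamma(t))-\beta\|x\|\ge k+1 .$$

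So $v\notin\mathcal L_k$.

Finally, replace the drift by small jumps. Let $n^j_t(r)=\gamma'(t)j^2e^{-jr}$. Then $n^j\in\mathcal C$ and $\|n^j\|\le\varepsilon$. Its measure $\mu_{0,t}$ has mean $\gamma(t)$ and variance $2\gamma(t)/j$. Since $r\mapsto S_rx$ is bounded and uniformly continuous, Chebyshev's inequality gives $U_{n^j}(t,0)x\to S_{\gamma(t)}x$ uniformly in $t$.

Hence $u_{n+n^j}\to v$ uniformly. As $\mathcal L_k$ is closed, $n+n^j\notin E_k$ for large $j$. ∎

## 5. Proof of Theorem 3

### 5.1 Tools

We use three published results.

**Hardy's inequality** [M]. Let $a,b\ge0$ be measurable and $1<p<\infty$. The norm of $h\mapsto a(t)\int_0^tbh$ on $L^p(0,1)$ lies between $B$ and $2B$, where $B=\sup_\rho\|a\|_{L^p(\rho,1)}\|b\|_{L^{p'}(0,\rho)}$.

**Operator-valued calculus** [KW, Theorem 4.4]. Let $A$ be sectorial and injective with dense range on a Banach space $Y$, with a bounded $H^\infty(\Sigma_\omega)$-calculus. Let $K:\Sigma_\theta\to\mathcal L(Y)$, $\theta>\omega$, be holomorphic, commute with the resolvents of $A$, and have $R$-bounded range. Then $K(A)$ is bounded.

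On a Hilbert space, $R$-bounded means bounded. On $Y=L^p(L^q)$, $R$-boundedness of $\{K_z\}$ is equivalent to the following estimate for all finite families:

$$\Big\|\Big(\sum_j|K_{z_j}g_j|^2\Big)^{1/2}\Big\|_Y\le C\Big\|\Big(\sum_j|g_j|^2\Big)^{1/2}\Big\|_Y. \tag{7}$$

**Limited-range extrapolation** [AM, Theorem 4.9]. For $1<p<p_0$, let $W_p=A_p\cap RH_{(p_0/p)'}$, the intersection of the Muckenhoupt and reverse Hölder classes on $\mathbb R$. Suppose that, for one $p\in(1,p_0)$, a family of pairs of nonnegative functions $(G,H)$ satisfies
$$\|G\|_{L^p(w)}\le C_w\|H\|_{L^p(w)}\qquad\text{for all }w\in W_p,$$
with $C_w$ controlled by the characteristics of $w$. Then the same holds for every $p\in(1,p_0)$.

The strategy of combining weights with the operator-valued calculus follows [GV]. The argument for (b) follows the method of Da Prato–Grisvard and Dore [DG, D].

### 5.2 The scalar operators

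For $\operatorname{Re}z>0$, set

$$K_zh(t)=\int_0^tk_z(t,s)h(s)\,ds,\qquad k_z(t,s)=f_t(z)e^{-F_{s,t}(z)} .$$

Hardy's inequality gives

$$B_p\le\sup_{\lambda>0}\|K_\lambda\|_{L^p\to L^p}\le2B_p. \tag{8}$$

Also $\int_s^1k_\lambda(t,s)\,dt\le1$, so $K_\lambda$ is a contraction on $L^1$. By interpolation, $B_{p_0}<\infty$ implies $B_p<\infty$ for $1<p<p_0$.

For $\lambda=\operatorname{Re}z$ we have $\operatorname{Re}(1-e^{-rz})\ge1-e^{-r\lambda}$ and $|1-e^{-rz}|\le|z|(1-e^{-r\lambda})/\lambda$. Therefore $\operatorname{Re}f(z)\ge f(\lambda)$ and $|f(z)|\le|z|f(\lambda)/\lambda$ for every Bernstein function. It follows that

$$|k_z(t,s)|\le\frac{k_{\operatorname{Re}z}(t,s)}{\cos\theta}\qquad(z\in\Sigma_\theta,\ \theta<\pi/2). \tag{9}$$

**Lemma 6.** *If $p_0>2$ and $B_{p_0}<\infty$, then for every $w\in W_2$,*
$$\sup_{\lambda>0}\|K_\lambda\|_{L^2(w)\to L^2(w)}\le C_wB_{p_0}.$$

*Proof.* Fix $\lambda$ and $\rho$, and suppress $\lambda$ from the notation. Write $B=B_{p_0}$, $\vartheta=1/p_0'$ and $\sigma=1/w$. Put

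$$P(t)=f_te^{-F_{\rho,t}}1_{(\rho,1)}(t),\qquad Q(s)=e^{-F_{s,\rho}}1_{(0,\rho)}(s),\qquad\ell=\int Q^{p_0'} .$$

By Hardy's inequality, it suffices to prove $\int P^2w\cdot\int Q^2\sigma\le C_wB^2$.

The definition of $B$ gives $\|P\|_{p_0}\le B\ell^{-\vartheta}$. Using the definition at $\rho+\delta<1$ gives

$$\|P\|_{L^{p_0}(\rho+\delta,1)}\le Be^{-F_{\rho,\rho+\delta}}\Big(\int_\rho^{\rho+\delta}e^{-p_0'F_{s,\rho+\delta}}ds\Big)^{-\vartheta}\le B\delta^{-\vartheta}.$$

Since $Q$ is nondecreasing on $(0,\rho)$, we also have $Q(s)\le\min\{1,(\ell/(\rho-s))^\vartheta\}$ there.

Let $I_j=(\rho-2^j\ell,\rho+2^j\ell)$ for $j\ge0$. Put $D_0=I_0$ and $D_j=I_j\setminus I_{j-1}$ for $j\ge1$. The preceding bounds imply

$$\|P\|_{L^{p_0}(D_j)}\le4B|I_j|^{-\vartheta},\qquad\sup_{D_j}Q\le2\cdot2^{-j\vartheta}. \tag{10}$$

By Cauchy–Schwarz and the $A_2$ condition, $|I|^2\le w(I)\sigma(I)\le C|I|^2$ for every interval $I$. The weight $\sigma\in A_2$ satisfies a reverse Hölder inequality. By Gehring's lemma, $w$ satisfies one with an exponent larger than $(p_0/2)'$. Hölder's inequality therefore gives some $\varepsilon>0$ such that

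$$\sigma(I_0)\le C2^{-j\varepsilon}\sigma(I_j),\qquad w(I_0)\le C2^{-j(2/p_0+\varepsilon)}w(I_j).$$

Combining these facts,

$$C^{-1}2^{j\varepsilon}\sigma(I_0)\le\sigma(I_j)\le C2^{j(2\vartheta-\varepsilon)}\sigma(I_0). \tag{11}$$

By Hölder's inequality, (10) and $w\in RH_{(p_0/2)'}$,

$$\int_{D_j}P^2w\le CB^2|I_j|^{-2\vartheta}|I_j|^{-2/p_0}w(I_j)=CB^2\frac{w(I_j)}{|I_j|^2}\le\frac{CB^2}{\sigma(I_j)} .$$

Summing with (11) gives $\int P^2w\le CB^2/\sigma(I_0)$. Likewise,

$$\int Q^2\sigma\le4\sum_j2^{-2j\vartheta}\sigma(I_j)\le C\sigma(I_0).$$

Multiplying proves the lemma. All constants depend only on $p_0$ and the characteristics of $w$. ∎

**Lemma 7.** *If $B_{p_0}<\infty$ and $p_0>\max(p,q,2)$, then $\{K_z:z\in\Sigma_\theta\}$ is $R$-bounded on $L^p(0,1;L^q(\Omega))$ for every $\theta<\pi/2$.*

*Proof.* By (9), it suffices to prove (7) for real $z_j=\lambda_j>0$. By Lemma 6 and summation, the pairs

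$$\Big(\big(\textstyle\sum_j|K_{\lambda_j}h_j|^2\big)^{1/2},\ \big(\sum_j|h_j|^2\big)^{1/2}\Big),$$

extended by zero to $\mathbb R$, satisfy the $L^2(w)$ inequality for all $w\in W_2$. Extrapolation gives the $L^q(w)$ inequality for all $w\in W_q$.

Apply this to $h_j=g_j(\cdot,\xi)$ and integrate its $q$-th power over $\xi\in\Omega$. Thus the pairs formed by the $L^q(\Omega)$-norms of the two square functions satisfy the $L^q(w)$ inequality for all $w\in W_q$. Extrapolate once more, to the exponent $p$, and take $w=1$. ∎

### 5.3 Reduction to an a priori estimate

For $g\in L^p(0,1;D(A))$, put $u(t)=\int_0^tU(t,s)g(s)\,ds$. By (1), (2) and Fubini's theorem, $u$ is a strong solution, and

$$f_t(A)u(t)=\mathcal Kg(t):=\int_0^tU(t,s)f_t(A)g(s)\,ds .$$

We claim that $\mathrm{MR}_p$ is equivalent to

$$\|\mathcal Kg\|_{L^p(X)}\le C\|g\|_{L^p(X)}\qquad\big(g\in L^p(0,1;D(A))\big). \tag{12}$$

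Necessity follows from (3) and the closed graph theorem. For sufficiency, approximate $g\in L^p(X)$ by functions in $L^p(D(A))$. By (12), the solutions converge in $W^{1,p}$. Closedness of each $f_t(A)$ shows, along an almost everywhere convergent subsequence, that the limit is a strong solution.

### 5.4 Necessity

Assume (12). Let $\lambda>0$, and suppose that $\|y_j\|=1$ and $\varepsilon_j=\|(A-\lambda)y_j\|\to0$. In the contractive norm, variation of constants gives

$$\|S_ry_j-e^{-\lambda r}y_j\|\le\varepsilon_j(1-e^{-\lambda r})/\lambda .$$

Consequently,

$$\|U(t,s)y_j-e^{-F_{s,t}(\lambda)}y_j\|\le\varepsilon_j/\lambda,\qquad\|f_t(A)y_j-f_t(\lambda)y_j\|\le\varepsilon_jf_t(\lambda)/\lambda .$$

For scalar $h\in L^p$, it follows that $\|\mathcal K(hy_j)(t)\|\to|K_\lambda h(t)|$. By Fatou's lemma, $\|K_\lambda\|\le C$, with the constant from (12). This applies to every $\lambda_k$ in (S).

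For a Bernstein function, $f(\lambda)$ is nondecreasing and $f(\lambda)/\lambda$ is nonincreasing. Hence

$$k_\lambda\le\frac{\lambda_{k+1}}{\lambda_k}\,k_{\lambda_k}\quad(\lambda_k\le\lambda\le\lambda_{k+1}),\qquad k_\lambda\le e^{F_{0,1}(\lambda_1)}k_{\lambda_1}\quad(\lambda\le\lambda_1).$$

Now (8) proves (a).

Condition (S) passes to $(X,D(A))_{\kappa,p}$: after normalization, the vectors $Ry_j$ are approximate eigenvectors there. This proves the converse in (b).

### 5.5 Sufficiency

In (b), (c) and (d), $A$ is sectorial of angle less than $\pi/2$ and $B_p<\infty$, with $p=2$ in (c). Let $A$ act pointwise on $Y=L^p(0,1;X)$. Choose $\omega<\theta_1<\theta<\pi/2$, where $\omega$ exceeds the sectoriality angle and, in (c) and (d), is as in (H). Let $\Gamma=\partial\Sigma_{\theta_1}$, oriented downwards.

By (8) and (9), $z\mapsto K_z\in\mathcal L(Y)$ is bounded on $\Sigma_\theta$. It commutes with the resolvents of $A$. It is holomorphic, by Morera's theorem applied to its pairings with simple functions.

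Put

$$\varphi_n(z)=\Big(\frac n{n+z}-\frac1{1+nz}\Big)^2 .$$

The operators $\varphi_n(A)$ are uniformly bounded and converge strongly to the identity on $\overline{\operatorname{ran}A}$. Phillips' formula shows that $f_t(A)D(A)\subset\overline{\operatorname{ran}A}$. Thus, for $g\in L^p(D(A))$,

$$\varphi_n(A)\mathcal Kg(t)\to\mathcal Kg(t)\qquad\text{for every }t. \tag{13}$$

Moreover,

$$\varphi_n(A)\mathcal Kg=\frac1{2\pi i}\int_\Gamma\varphi_n(z)K_z(z-A)^{-1}g\,dz. \tag{14}$$

To see this, write $S_v\varphi_n(A)$ and $AS_v\varphi_n(A)$ as the Cauchy integrals of $e^{-vz}\varphi_n(z)$ and $ze^{-vz}\varphi_n(z)$. Insert these in the definitions of $f_t(A)$ and $U(t,s)$, and then integrate in $s$. Fubini's theorem applies because $|1-e^{-rz}|\le\min(2,r|z|)$ and $|\varphi_n(z)|\le C_n\min(|z|^2,|z|^{-2})$.

**Proof of (c) and (d).** The family $\{K_z\}$ is $R$-bounded on $Y$. In (c) this holds because $Y$ is a Hilbert space, and in (d) it is Lemma 7.

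Since $Y$ is reflexive, $Y=\ker A\oplus\overline{\operatorname{ran}A}$. The integral in (14) vanishes on the first summand. On the second, it equals $\varphi_n(A)K(A)g$, and $K(A)$ is bounded by the Kalton–Weis theorem. Hence the right side of (14) has norm at most $C\|g\|_Y$, uniformly in $n$. Now (13) and Fatou's lemma give (12).

**Proof of (b).** The semigroup restricts to a bounded $C_0$-semigroup on $X_\kappa=(X,D(A))_{\kappa,p}$. This space has the standard equivalent norm $\|x\|+|x|_\kappa$, where

$$|x|_\kappa^p=\int_0^\infty\big(\tau^\kappa\|A(\tau+A)^{-1}x\|\big)^p\frac{d\tau}\tau .$$

We prove (12) with $X_\kappa$ in place of $X$. Put $N_g(\tau)=\tau^\kappa\|A(\tau+A)^{-1}g\|_Y$. By Fubini's theorem,
$$\int_0^1|g(t)|_\kappa^p\,dt=\int_0^\infty N_g(\tau)^p\,\frac{d\tau}{\tau}.$$

By (14), the resolvent identity and Cauchy's theorem,

$$A(\tau+A)^{-1}\varphi_n(A)\mathcal Kg=\frac1{2\pi i}\int_\Gamma\frac{\varphi_n(z)}{\tau+z}K_zA(z-A)^{-1}g\,dz .$$

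On $\Gamma$, the functions $\varphi_n$ are uniformly bounded, $|\tau+z|\ge(\tau+|z|)/\sqrt2$, and
$$\|A(z-A)^{-1}g\|_Y\le C\|A(|z|+A)^{-1}g\|_Y.$$
Therefore

$$N_{\varphi_n(A)\mathcal Kg}(\tau)\le CB_p\int_0^\infty\frac{(\tau/r)^\kappa}{1+\tau/r}\,N_g(r)\,\frac{dr}r .$$

Young's inequality on $((0,\infty),dr/r)$, followed by (13) and Fatou's lemma, gives

$$\int_0^1|\mathcal Kg(t)|_\kappa^p\,dt\le CB_p^p\int_0^1|g(t)|_\kappa^p\,dt .$$

Finally, $\|x\|\le\|Rx\|+\|ARx\|\le\|Rx\|+C|x|_\kappa$. By (1),

$$\|R\mathcal Kg(t)\|\le Cf_t(1)\int_0^t\|g(s)\|\,ds\le Ce^{F_{0,1}(1)}K_1(\|g(\cdot)\|)(t).$$

By (8), the last function has $L^p$-norm at most $C\|g\|_Y$. This proves (12) on $X_\kappa$ and completes the proof of Theorem 3. ∎

The Corollary follows because $-\Delta$ satisfies (S) and (H), and $(L^q,W^{2,q})_{\kappa,p}=B^{2\kappa}_{q,p}$.

## 6. Proof of Theorem 4

For fixed $\lambda$, write $a(t)=\lambda^{\alpha(t)}$ and $F_{s,t}=\int_s^ta$.

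**Sufficiency.** Each $K_\lambda$ is a positive contraction on $L^1$. By interpolation and (8), it suffices to bound

$$K_\lambda1(t)=a(t)\int_0^te^{-F_{s,t}}\,ds$$

uniformly in $\lambda$ and $t$. For $\lambda\le1$, it is at most $1$.

For $\lambda>1$, put $\delta=\lambda^{-\alpha_0/2}$. If $0<t-s\le\delta$, then (L) gives $a(s)\ge e^{-2c/\alpha_0}a(t)$. These values of $s$ therefore contribute at most $e^{2c/\alpha_0}$.

If $t-s>\delta$, then $F_{s,t}\ge\delta\lambda^{\alpha_0}=\lambda^{\alpha_0/2}$. These values contribute at most $\lambda\exp(-\lambda^{\alpha_0/2})$, which is bounded in $\lambda$.

**Necessity.** Let $\alpha$ be nondecreasing and fix $0<\eta<1/2$. Take $\eta\le s<t\le1-\eta$ with $t-s\le\eta^{1/\alpha_0}$, and choose $\lambda=1/(t-s)$. Then $a$ is nondecreasing, $F_{s,t}\le1$, and $a\ge1/\eta$. In particular, $F_{t,1}\ge1$ and $sa(s)\ge1$. Hence

$$\int_t^1a(\tau)^pe^{-pF_{t,\tau}}d\tau\ge a(t)^{p-1}\int_t^1a(\tau)e^{-pF_{t,\tau}}d\tau\ge\frac{1-e^{-p}}p\,a(t)^{p-1},$$

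and

$$\int_0^te^{-p'F_{v,t}}dv\ge e^{-p'}\int_0^se^{-p'(s-v)a(s)}dv\ge\frac{e^{-p'}(1-e^{-p'})}{p'\,a(s)} .$$

Taking $\rho=t$ in the definition of $B_p$, we obtain

$$B_p\ge c_p\Big(\frac{a(t)}{a(s)}\Big)^{1/p'}=c_p\,(t-s)^{-(\alpha(t)-\alpha(s))/p'}$$

with $c_p>0$. Taking logarithms gives (L) for these pairs. For $t-s>\eta^{1/\alpha_0}$, it follows from boundedness of $\alpha$ after enlarging $c$. ∎

## References

[AM] P. Auscher, J. M. Martell, Weighted norm inequalities, off-diagonal estimates and elliptic operators. Part I, *Adv. Math.* 212 (2007).

[CK] J.-H. Choi, I. Kim, A maximal $L_p$-regularity theory to initial value problems with time measurable nonlocal operators generated by additive processes, arXiv:2010.01533.

[CKP] J.-H. Choi, J. Kang, D. Park, Stable-like operators related to Bernstein functions in weighted Lebesgue spaces, arXiv:2611.29391.

[D] G. Dore, $H^\infty$ functional calculus in real interpolation spaces, *Studia Math.* 137 (1999).

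[DG] G. Da Prato, P. Grisvard, Sommes d'opérateurs linéaires et équations différentielles opérationnelles, *J. Math. Pures Appl.* 54 (1975).

[DMS] G. D'Onofrio, A. Mutti, P. Semeraro, Additive subordination of multiparameter Markov processes, arXiv:2507.20863.

[DR] H. Dong, J. Ryu, $L_p$-estimates for nonlocal equations with general Lévy measures, arXiv:2512.24704.

[F] S. Fackler, Non-autonomous maximal $L^p$-regularity under fractional Sobolev regularity in time, arXiv:1611.09064.

[GT] A. Gomilko, Yu. Tomilov, On subordination of holomorphic semigroups, *Adv. Math.* 283 (2015).

[GV] C. Gallarati, M. Veraar, Maximal regularity for non-autonomous equations with measurable dependence on time, *Potential Anal.* 46 (2017).

[KW] N. J. Kalton, L. Weis, The $H^\infty$-calculus and sums of closed operators, *Math. Ann.* 321 (2001).

[LLM] J. Li, L. Li, R. Mendoza-Arriaga, Additive subordination and its applications in finance, *Finance Stoch.* 20 (2016).

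[M] B. Muckenhoupt, Hardy's inequality with weights, *Studia Math.* 44 (1972).

[MP] A. Mijatović, M. Pistorius, On additive time-changes of Feller processes, in *Progress in Analysis and its Applications*, World Scientific, 2010.

[ORT] E. Orsingher, C. Ricciuti, B. Toaldo, Time-inhomogeneous jump processes and variable order operators, *Potential Anal.* 45 (2016); arXiv:1506.06893.

[PS] P. Portal, Ž. Štrkalj, Pseudodifferential operators on Bochner spaces and an application, *Math. Z.* 253 (2006).

[SSV] R. L. Schilling, R. Song, Z. Vondraček, *Bernstein Functions: Theory and Applications*, 2nd ed., de Gruyter, 2012.
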